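\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\II}{{\mathcal I}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\bn}{\bar{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\uu}{\overline u}
\newcommand{\ul}{\underline u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Neumann problem for L\'evy-type operators in arbitrary bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
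\maketitle

\begin{abstract}
We study the inhomogeneous Neumann problem for a linear, possibly degenerate, L\'evy-type operator in a bounded convex domain. No regularity of the boundary is assumed, and moment assumptions on the L\'evy measure are replaced by a sharp integrability condition. We give stochastic formulas for the greatest viscosity subsolution and the least viscosity supersolution. They show that uniqueness holds if and only if, where the Neumann datum is nonzero, the continuous part of the reflection acts only along extreme rays of the normal cones. In that case the solution is continuous and is the locally uniform limit of solutions of penalized equations. This covers all operators in convex $C^1$-domains and, in all bounded convex domains, operators with nondegenerate diffusion part and fractional Laplacians of every order. An example in a three-dimensional box shows that in general both continuity and convergence fail.
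\end{abstract}
{\small\noindent{\bf Keywords:} Neumann problem, L\'evy-type operator, convex domain, viscosity solution, reflected Skorokhod equation, penalization.
\smallskip\\
{\bf AMS MSC 2020:} 60H30, 35J25, 35D40}

\section{Introduction}

Let $D\subset\BR^d$ be a nonempty bounded convex open set, let $\lambda>0$ and let $f,g\in C(\BR^d)$. We write $\Pi(x)$ for the point of $\bar D$ nearest to $x$, and we put $\delta(x)=|x-\Pi(x)|$ and, for $x\notin\bar D$, $\bn(x)=(\Pi(x)-x)/\delta(x)$. This paper is about the Neumann problem
\begin{equation}
\label{neu}
-Lu+\lambda u=f\quad\mbox{in }D,\qquad
\frac{\partial u}{\partial\bn}=-g\quad\mbox{in }D^c.
\end{equation}
Here $L=\LL+\II$, where
\[
\LL u=\tfrac12\mbox{Tr}(\sigma\sigma^T\nabla^2u)+b\cdot\nabla u,\qquad
\II[u](x)=\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)\fch_{\{|y|<1\}}\big)\,\nu(dy),
\]
the coefficients $\sigma,b$ are bounded and Lipschitz continuous, and $\nu$ is a L\'evy measure. Along with \eqref{neu} we consider the penalized equations
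\begin{equation}
\label{pen}
-L^nu_n+\lambda u_n=f+n\delta g\quad\mbox{in }\BR^d,\qquad L^n=L-n(x-\Pi(x))\cdot\nabla.
\end{equation}

For local operators in smooth domains, the stochastic representation of viscosity solutions is due to Pardoux and Zhang \cite{PZ}; for penalization in that setting see \cite{BMZ}. The nonlocal problem was formulated by Barles, Georgelin and Jakobsen \cite{BGJ}. They prove uniqueness and convergence of a penalization scheme in two situations. In the first, $D$ is any convex domain and $g=0$. In the second, $D$ is of class $C^2$, $g$ is bounded and Lipschitz continuous, and either $g$ has compact support or the large jumps have a first moment.

The work closest to ours is that of Rozkosz and S\l omi\'nski \cite{RS}. They assume that $D$ is convex and of class $C^2$, that $g$ is bounded, and that for some $p>1$
\begin{equation}
\label{mom}
\int_{\{|y|\ge1\}}|y|^p\,\nu(dy)<\infty,\qquad |f(x)|\le C(1+|x|^p).
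\end{equation}
Let $(X,K)$ solve the reflected Skorokhod equation associated with $L$, let $K^c$ be the continuous part of $K$, and set
\begin{equation}
\label{G}
G(x)=\delta(x)\int_0^1g\big(\Pi(x)+s(x-\Pi(x))\big)\,ds.
\end{equation}
The main result of \cite{RS} says that the function given on $\bar D$ by
\begin{equation}
\label{rep}
u(x)=E_x\int_0^\infty e^{-\lambda t}\big(f(X_t)\,dt+g(X_t)\,d|K^c|_t\big)
+E_x\sum_{t>0}e^{-\lambda t}G(X_t-\Delta K_t),
\end{equation}
and by $u=u\circ\Pi+G$ elsewhere, is a continuous viscosity solution of \eqref{neu}, and that $u_n\to u$ locally uniformly. Extension to more general domains is raised there as a problem. For local equations in nonsmooth domains we refer to Ren and Wu \cite{RWu}, who treat homogeneous data, and to \cite{DI,IK}, where the boundary is piecewise smooth and each face carries its own boundary condition.

One would like to have the theorem of \cite{RS} for every bounded convex domain and with no unnecessary moment assumption. We find the right integrability condition, show that in general domains the statement is false, and identify the obstruction.

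As for integrability, let $\gamma$ be a weight, for instance $\gamma(r)=(1+r)^{p-1}$ with any real $p$, or $\gamma(r)=e^{cr}$. We allow $|g(x)|\le C\gamma(|x|)$ and $|f(x)|\le C(1+|x|\gamma(|x|))$, and we assume only that
\begin{equation}
\label{tail}
\int_1^\infty\gamma(r)\,\nu(|y|>r)\,dr<\infty.
\end{equation}
If \eqref{tail} fails, then for $g(x)=\gamma(|x|)$ there is no solution (Proposition \ref{sharp}). In particular, a first moment is exactly what is needed for bounded data, and under \eqref{mom} the function $g$ may grow like $|x|^{p-1}$.

As for the domain, the difficulty is that at a corner a single push of $K$ can be split into pushes along several normals. This keeps the displacement but increases the total variation. Let $\rho(X_t)\ge1$ be the largest factor by which $d|K^c|_t$ can be increased in this way. It equals $1$ exactly when $dK^c_t$ lies on an extreme ray of the normal cone at $X_t$. Our main result, Theorem \ref{main}, states that in every bounded convex domain
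\begin{align}
\uu(x)&=u(x)+E_{\Pi(x)}\int_0^\infty e^{-\lambda t}g^+(X_t)(\rho(X_t)-1)\,d|K^c|_t,\label{up}\\
\ul(x)&=u(x)-E_{\Pi(x)}\int_0^\infty e^{-\lambda t}g^-(X_t)(\rho(X_t)-1)\,d|K^c|_t\label{low}
\end{align}
are viscosity solutions, that $\uu$ is the greatest subsolution and $\ul$ the least supersolution, and that all limit points of $\{u_n\}$ lie between them. Hence \eqref{neu} has a unique solution if and only if the integrals in \eqref{up} and \eqref{low} vanish. In that case $u$ is continuous and $u_n\to u$ locally uniformly.

It follows that uniqueness holds for all operators and all data if and only if $D$ is of class $C^1$ (Corollary \ref{C1}). In an arbitrary bounded convex domain we verify the criterion when $\sigma\sigma^T$ is positive definite on $\partial D$, and when $L=-(-\Delta)^{\alpha/2}$ with any $\alpha\in(0,2)$ (Theorem \ref{sing} and Corollary \ref{frac}). On the other hand, Example \ref{box} gives an operator in a box in $\BR^3$ for which, with $f=0$ and $g=1$, the function $u$ is discontinuous and $u_n$ does not converge to $u$ even pointwise on $\bar D$.

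The proofs in \cite{RS} rest on pathwise limit theorems for the penalized processes (see also \cite{LS}) and use the continuity of the normal. We proceed differently. Subtracting a barrier reduces \eqref{neu} to the case $g=0$, where the comparison theorem of \cite{BGJ} applies. We then compute the infimum over all barriers by duality. The duality gives an explicit answer because no nonzero divergence-free measure on $\partial D$ is normal to $\partial D$.

We do not treat the nonlinear equations, oblique reflection or unbounded domains considered in \cite{BGJ}. Our criterion is necessary and sufficient for uniqueness. For the convergence of $\{u_n\}$ we prove that it is sufficient and cannot be omitted, but we do not claim that it is necessary for a given operator. We do not know whether the convergence can fail when $d=2$.

\section{Normal cones and boundary measures}

We place the origin in $D$, fix $r_0,R_0>0$ with $\bar B(0,r_0)\subset D\subset B(0,R_0)$, and put $c_0=r_0/R_0$. The letters $C,c$ denote positive constants whose values may change. For $z\in\partial D$ let
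\[
\NN_z=\{\zeta\in\BR^d:|\zeta|=1,\ \zeta\cdot(y-z)\ge0\mbox{ for all }y\in\bar D\}.
\]
We call $z$ \emph{singular} if $\NN_z$ has more than one element. The domain is of class $C^1$ exactly when it has no singular points. The set $\Xi=\{(z,\zeta):z\in\partial D,\ \zeta\in\NN_z\}$ is compact. For $x\notin\bar D$ we have $\bn(x)\in\NN_{\Pi(x)}$, and $\Pi,\bn$ are constant on the open ray from $\Pi(x)$ through $x$. Taking $y=-r_0\zeta$ in the definition of $\NN_z$ we get
\begin{equation}
\label{cone}
-z\cdot\zeta\ge r_0\quad\mbox{on }\Xi,\qquad
-x\cdot\bn(x)\ge r_0+\delta(x)\ge c_0|x|\quad\mbox{for }x\notin\bar D.
\end{equation}
For $(z,\zeta)\in\Xi$ set
\[
\rho(z,\zeta)=\max\{t\ge1:\zeta/t\in\conv\NN_z\}.
\]
Equivalently, $\rho(z,\zeta)$ is the largest value of $\sum t_i$ over all representations $\zeta=\sum t_i\zeta_i$ with $t_i\ge0$ and $\zeta_i\in\NN_z$. The function $\rho$ is upper semicontinuous, and $\rho\le1/c_0$ by \eqref{cone}. By strict convexity of the Euclidean ball, $\rho(z,\zeta)=1$ if and only if $\zeta$ spans an extreme ray of the cone generated by $\NN_z$. If $1\le\theta\le\rho(z,\zeta)$, then $\zeta/\theta\in\conv\NN_z$. Hence, for $p\in\BR^d$ and $l\in\BR$,
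\begin{equation}
\label{split}
p\cdot\zeta'\ge l\ \mbox{ for all }\zeta'\in\NN_z\quad\Longrightarrow\quad p\cdot\zeta\ge\theta l.
\end{equation}

The next lemma is in the spirit of Smirnov's decomposition of solenoidal measures into curves \cite{Sm}. We prove it directly.

\begin{lemma}
\label{div}
Let $m=v|m|$ be a finite $\BR^d$-valued measure carried by $\bar D$ such that $\int\nabla\varphi\cdot dm=0$ for all $\varphi\in C_c^\infty(\BR^d)$. Then $v(z)$ is orthogonal to $\NN_z$ for $|m|$-a.e.\ $z\in\partial D$.
\end{lemma}
\begin{proof}
By the Besicovitch differentiation theorem, for $|m|$-a.e.\ $z$ we have, as $r\downarrow0$,
\begin{equation}
\label{leb}
\int_{B(z,r)}|v-v(z)|\,d|m|=o\big(|m|(B(z,r))\big),\qquad\liminf_{r\downarrow0}r^{-d}|m|(B(z,r))>0.
\end{equation}
Fix such a point $z\in\partial D$, write $v_0=v(z)$, and suppose that $\zeta\cdot v_0\ne0$ for some $\zeta\in\NN_z$. Replacing $m$ by $-m$ we may assume that $\zeta\cdot v_0>0$.

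Put $Sy=y-\frac{\zeta\cdot y}{\zeta\cdot v_0}v_0$. Choose $\beta\in C_c^\infty(\BR)$ with $\beta'\le0$ on $[0,\infty)$ and $\beta'=-1$ on $[0,1]$, and a nonnegative $\chi\in C_c^\infty(\BR^d)$ equal to $1$ on $S(B(0,1))$. The function $\psi(y)=\beta(\zeta\cdot y)\chi(Sy)$ is supported in a ball $B(0,M)$, $M>1$. Since $Sv_0=0$,
\[
v_0\cdot\nabla\psi(y)=(\zeta\cdot v_0)\beta'(\zeta\cdot y)\chi(Sy).
\]
As $m$ is carried by the half-space $\{y:\zeta\cdot(y-z)\ge0\}$, we obtain
\[
0=\int(\nabla\psi)\Big(\frac{y-z}{r}\Big)\cdot m(dy)\le-(\zeta\cdot v_0)\,|m|(B(z,r))+o\big(|m|(B(z,Mr))\big).
\]
Thus $|m|(B(z,r))=o(|m|(B(z,Mr)))$. Iterating gives $|m|(B(z,M^{-k}))=o(M^{-kd})$, contrary to \eqref{leb}.
\end{proof}

Let $\mathcal B$ be the set of all $\varphi\in C_c^\infty(\BR^d)$ such that $-\nabla\varphi(z)\cdot\zeta>g(z)$ for every $(z,\zeta)\in\Xi$.

\begin{theorem}
\label{dual}
Let $\mu$ be a finite measure on $\partial D$ and let $\xi$ be a Borel map with $\xi(z)\in\NN_z$, $z\in\partial D$. Then
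\[
\inf_{\varphi\in\mathcal B}\int(-\nabla\varphi\cdot\xi)\,d\mu=\int\big(\rho(z,\xi(z))g^+(z)-g^-(z)\big)\,\mu(dz).
\]
\end{theorem}
\begin{proof}
The inequality ``$\ge$'' follows from \eqref{split}. For the converse, write $T\varphi(z,\zeta)=-\nabla\varphi(z)\cdot\zeta$, and for $h\in C(\Xi)$ set
\[
p(h)=\inf\Big\{\int(-\nabla\varphi\cdot\xi)\,d\mu:\varphi\in C^\infty_c(\BR^d),\ T\varphi>h\mbox{ on }\Xi\Big\}.
\]
If $\varphi_0=|x|^2/2$ near $\bar D$, then $T\varphi_0\ge r_0$ by \eqref{cone}. It follows that $p$ is finite and sublinear, that $p(h)\le0$ for $h\le0$, and that $p(T\varphi)\le\int(-\nabla\varphi\cdot\xi)\,d\mu$.

By the Hahn--Banach theorem there is a linear functional $\ell\le p$ on $C(\Xi)$ with $\ell(g)=p(g)$. It is positive, so it is given by a finite measure on $\Xi$. Let $\mu_1$ be the first marginal of this measure, and let $\bar\zeta(z)\in\conv\NN_z$ be the barycenter of its conditional distribution given $z$. Applying $\ell\le p$ to $\pm T\varphi$ we see that
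\[
m=\bar\zeta\,\mu_1-\xi\,\mu
\]
satisfies the hypothesis of Lemma \ref{div}. The density of $m$ at $z$ lies in the linear span of $\NN_z$, so $m=0$.

Since $|\bar\zeta|\ge c_0$, we conclude that $\mu_1=\theta\mu$ with $\theta=1/|\bar\zeta|$, and that $\xi/\theta=\bar\zeta$ $\mu$-a.e. Hence $1\le\theta(z)\le\rho(z,\xi(z))$ $\mu$-a.e. As $p(g)=\ell(g)=\int\theta g\,d\mu$, the inequality ``$\le$'' follows.
\end{proof}

\section{Reflected and penalized SDEs}

By a \emph{weight} we mean a strictly positive function $\gamma\in C^1([0,\infty))$ such that
\[
|\gamma'(r)|\le C(1+\gamma(r)),\qquad\gamma(r+s)\le C(1+\gamma(r))\gamma(s),\qquad r,s\ge0.
\]
Positive nonincreasing $C^1$-functions with bounded derivative are weights, and so are $(1+r)^{p-1}$ and $e^{cr}$. We put $\Gamma(r)=\int_0^r\gamma(s)\,ds$. Then
\begin{equation}
\label{Gam}
\Gamma(r+s)-\Gamma(r)\le C(1+\gamma(r))\Gamma(s).
\end{equation}
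We fix a weight and use the following assumptions.
\begin{enumerate}
\item[(A1)] $\sigma:\BR^d\to\BR^{d\times d}$ and $b:\BR^d\to\BR^d$ are bounded and Lipschitz continuous.
\item[(A2)] $\nu(\{0\})=0$ and $\int(1\wedge|y|^2)\,\nu(dy)<\infty$.
\item[(A3)] Condition \eqref{tail} holds; equivalently, $\int_{\{|y|\ge1\}}\Gamma(|y|)\,\nu(dy)<\infty$.
\item[(A4)] $f,g$ are continuous, $|f(x)|\le C(1+|x|\gamma(|x|))$ and $|g(x)|\le C\gamma(|x|)$.
\end{enumerate}
For $\gamma(r)=(1+r)^{-2}$, (A3) holds for every L\'evy measure. Unless stated otherwise, (A1)--(A4) are in force from now on.

A function $\varphi$ is called \emph{$\Gamma$-bounded} if $|\varphi(x)|\le C(1+\Gamma(|x|))$. By \eqref{Gam} we then have $|\varphi(x+y)|\le C(1+\Gamma(|y|))$ locally uniformly in $x$. In view of (A3), this justifies the uses of Fatou's lemma and of dominated convergence in the nonlocal terms below.

\subsection{The reflected equation}

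Let $W$ be a Wiener process and $N$ an independent L\'evy process with generator $\II$. We work with their augmented natural filtration. For $x\in\bar D$ the equation
\begin{equation}
\label{sde}
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds+N_t+K_t
\end{equation}
has a pathwise unique strong solution $(X,K)$ such that $X$ is $\bar D$-valued, $K$ has locally finite variation, $K_0=0$, and $(X_t,dK_t/d|K|_t)\in\Xi$ for $d|K|$-a.e.\ $t$; see \cite{Ta} and \cite[Theorem 5]{Sl}. We indicate the starting point by writing $E_x$. As usual, pathwise uniqueness gives the strong Markov property: given the past at a stopping time $\tau$, the process $(X_{\tau+\cdot},K_{\tau+\cdot}-K_\tau)$ has the law of the solution started at $X_\tau$, and this law depends measurably on the starting point.

We write $K^c$ for the continuous part of $K$ and put
\[
\hat X_t=X_t-\Delta K_t=X_{t-}+\Delta N_t,\qquad\hat X_0=x.
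\]
Then $X_t=\Pi(\hat X_t)$ and $\delta(\hat X_t)\le|\Delta N_t|$.

The following lemma is a case of Motoo's theorem on additive functionals (see \cite[\S66]{Sh}). We recall the argument.

\begin{lemma}
\label{motoo}
There is a Borel map $\xi$ on $\partial D$ with $\xi(z)\in\NN_z$ such that $dK^c_t=\xi(X_t)\,d|K^c|_t$ a.s.\ for every starting point.
\end{lemma}
\begin{proof}
Let $\Theta_t$ be the limit of $(K^c_{t+1/k}-K^c_t)/(|K^c|_{t+1/k}-|K^c|_t)$ as $k\to\infty$ if it exists, and $0$ otherwise. By Lebesgue's theorem, $\Theta$ is a density of $dK^c$ with respect to $d|K^c|$. By the zero-one law, for the solution started at $z$ the variable $\Theta_0$ is a.s.\ equal to $\xi(z):=E_z\Theta_0$.

Let $\tau_s=\inf\{t:|K^c|_t>s\}$. The strong Markov property gives $\Theta_{\tau_s}=\xi(X_{\tau_s})$ a.s.\ on $\{\tau_s<\infty\}$. Integrating in $s$ we find that a.s.\ $\Theta_t=\xi(X_t)$ for $d|K^c|$-a.e.\ $t$. The set of $z\in\partial D$ with $\xi(z)\notin\NN_z$ is therefore not charged by $|K^c|$, and on it we replace $\xi$ by any Borel selection of $\NN_z$.
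\end{proof}

From now on $\rho(z)$ stands for $\rho(z,\xi(z))$. For $x\in\bar D$ we define measures $\pi_x$ on $\bar D$, $\mu_x$ on $\partial D$ and $J_x$ on $\BR^d\setminus\bar D$ by
\begin{gather*}
\pi_x(A)=E_x\int_0^\infty e^{-\lambda t}\fch_A(X_t)\,dt,\qquad
\mu_x(A)=E_x\int_0^\infty e^{-\lambda t}\fch_A(X_t)\,d|K^c|_t,\\
J_x(A)=E_x\sum_{t>0}e^{-\lambda t}\fch_A(\hat X_t).
\end{gather*}
By the compensation formula,
\begin{equation}
\label{comp}
J_x(A)=\int\nu(A-z)\,\pi_x(dz),\qquad A\subset\BR^d\setminus\bar D.
\end{equation}

\begin{proposition}
\label{dynkin}
\begin{enumerate}[\rm(i)]
\item The quantities $\mu_x(\partial D)$, $\int(\delta\wedge1)\,dJ_x$ and $\int_{\{\delta>1\}}(1+\Gamma(|z|))\,J_x(dz)$ are bounded uniformly in $x\in\bar D$.
\item Let $V\subset\bar D$ be compact, let $x\in V$, and let $\tau$ be a stopping time such that $X_t\in V$ for $t<\tau$. If $\varphi$ is Borel, $\Gamma$-bounded and of class $C^2$ in a neighborhood of $V$, then
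\begin{align}
\varphi(x)=E_x\Big[&e^{-\lambda\tau}\varphi(\hat X_\tau)+\int_0^\tau e^{-\lambda t}\big((\lambda-L)\varphi(X_t)\,dt-(\nabla\varphi\cdot\xi)(X_t)\,d|K^c|_t\big)\nonumber\\
&+\sum_{0<t<\tau}e^{-\lambda t}\big(\varphi(\hat X_t)-\varphi(X_t)\big)\Big],\label{dyn}
\end{align}
the first term being $0$ on $\{\tau=\infty\}$. In particular, if $V=\bar D$, then
\begin{equation}
\label{bar}
\varphi(x)=\int(\lambda-L)\varphi\,d\pi_x-\int\nabla\varphi\cdot\xi\,d\mu_x+\int(\varphi-\varphi\circ\Pi)\,dJ_x.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varphi\in C_b^2(\BR^d)$. In It\^o's formula we split each jump of $\varphi(X)$ into $\varphi(\hat X_t)-\varphi(X_{t-})$ and $\varphi(X_t)-\varphi(\hat X_t)$. This shows that
\begin{align*}
M_t&=e^{-\lambda t}\varphi(X_t)+\int_0^te^{-\lambda s}\big((\lambda-L)\varphi(X_s)\,ds-\nabla\varphi(X_s)\cdot dK^c_s\big)\\
&\quad+\sum_{0<s\le t}e^{-\lambda s}\big(\varphi(\hat X_s)-\varphi(X_s)\big)
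\end{align*}
is a martingale. It is bounded in $L^2$, because its Brownian integrand is bounded by $Ce^{-\lambda s}$ and its jump integrand by $Ce^{-\lambda s}(|y|\wedge1)$.

Take for $\varphi$ a nondecreasing function of $|x|$ equal to $|x|^2/2$ on $B(0,R_0+1)$. By \eqref{cone}, $-\nabla\varphi\cdot\xi\ge r_0$ on $\partial D$ and $\varphi-\varphi\circ\Pi\ge r_0(\delta\wedge1)$. Taking expectations gives the first two bounds in (i). The third follows from \eqref{comp} and (A3).

For $\varphi\in C^2_b(\BR^d)$, formula \eqref{dyn} now follows by optional stopping. A general $\varphi$ is the sum of a function from $C_b^2(\BR^d)$ and a $\Gamma$-bounded function $\psi$ vanishing near $V$. For $\psi$, \eqref{dyn} reads
\[
E_x\sum_{0<t\le\tau}e^{-\lambda t}\psi(X_{t-}+\Delta N_t)=E_x\int_0^\tau e^{-\lambda t}\int\psi(X_t+y)\,\nu(dy)\,dt,
\]
which is the compensation formula.
\end{proof}

\subsection{The penalized equation}

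For $x\in\BR^d$ let $X^{x,n}$ solve the SDE with Lipschitz coefficients obtained from \eqref{sde} by replacing $K_t$ with $-n\int_0^t(X_s-\Pi(X_s))\,ds$. As in \cite{RS}, the probabilistic solution of \eqref{pen} is
\[
u_n(x)=E\int_0^\infty e^{-\lambda t}h_n(X^{x,n}_t)\,dt,\qquad h_n=f+n\delta g.
\]

\begin{proposition}
\label{un}
Each $u_n$ is well defined and continuous, and $|u_n(x)|\le C(1+\Gamma(|x|))$ with $C$ independent of $n\ge1$.
\end{proposition}
\begin{proof}
Write $\gamma(z)$ for $\gamma(|z|)$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,1/2]$ and $\beta=1$ on $[1,\infty)$. For $R\ge r_0$ put
\[
\beta_R(z)=\beta(|z|/R),\qquad\Psi_R(z)=\int_0^{|z|}\beta(s/R)\gamma(s)\,ds.
\]
On $B(z,1)$ the first two derivatives of $\Psi_R$ are bounded by $C(1+\gamma(z))$. By \eqref{Gam}, $\Psi_R(z+y)-\Psi_R(z)\le C(1+\gamma(z))\Gamma(|y|)$. Together with (A3) and \eqref{cone} this gives
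\[
L\Psi_R\le C(1+\gamma),\qquad L^n\Psi_R\le L\Psi_R-c_0n\delta\beta_R\gamma,
\]
with $C$ independent of $R$. Let $\tau_k$ be the exit time of $X^{x,n}$ from $B(0,k)$. Since $\Psi_R\ge0$, It\^o's formula yields
\begin{equation}
\label{lyap}
c_0nE\int_0^{\tau_k}e^{-\lambda t}(\delta\beta_R\gamma)(X^{x,n}_t)\,dt\le\Psi_R(x)+E\int_0^{\tau_k}e^{-\lambda t}(L\Psi_R)^+(X^{x,n}_t)\,dt.
\end{equation}
For $R=r_0$ we have $\delta\beta_R=\delta$. Moreover $(L\Psi_R)^+\le C+c_0\delta\gamma/2$, because $\delta(z)\to\infty$ as $|z|\to\infty$. Absorbing the last term and letting $k\to\infty$ we get
\begin{equation}
\label{lyap2}
nE\int_0^\infty e^{-\lambda t}(\delta\gamma)(X^{x,n}_t)\,dt\le C(1+\Gamma(|x|)).
\end{equation}
By (A4), $|h_n|\le C(1+n\delta\gamma)$, so the bound on $u_n$ follows.

Now fix $n$ and a compact set $Q$. The process $X^{x,n}-X^{x',n}$ has no jumps, and Gronwall's lemma gives $E|X^{x,n}_t-X^{x',n}_t|^2\le e^{Ct}|x-x'|^2$. Hence $u_n$ is continuous if $h_n$ is bounded. Also, the laws of $X_t^{x,n}$, $x\in Q$, are tight for each $t$, so
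\[
\omega(M):=\sup_{x\in Q}\int_0^\infty e^{-\lambda t}P(|X^{x,n}_t|>M)\,dt\to0\quad\mbox{as }M\to\infty.
\]
Fix $M\ge2R_0$. As $R\to\infty$, $\Psi_R$ and $L\Psi_R$ tend to $0$ locally uniformly, by (A3). For $|z|>M$ we have $(L\Psi_R)^+(z)\le C(1+\delta(z)\gamma(z)/M)$. Thus \eqref{lyap} and \eqref{lyap2} give
\[
\limsup_{R\to\infty}\sup_{x\in Q}E\int_0^\infty e^{-\lambda t}(\beta_R|h_n|)(X^{x,n}_t)\,dt\le C\big(\omega(M)+1/M\big).
\]
Since $M$ is arbitrary, $u_n$ is the uniform limit on $Q$ of the continuous functions obtained by replacing $h_n$ with $(1-\beta_R)h_n$.
\end{proof}

\section{The Neumann problem}

\subsection{Probabilistic solutions}

The function $G$ of \eqref{G} is continuous, vanishes on $\bar D$, and satisfies $|G|\le C\delta$ on $\{\delta\le1\}$. By \eqref{cone}, along a normal ray parametrized by arc length the derivative of $|x|$ lies in $[c_0,1]$. Hence $|G(x)|\le C\Gamma(|x|)$.

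\begin{definition}
A Borel function $\theta$ on $\partial D$ is \emph{admissible} if $1\le\theta\le\rho$. For such $\theta$ we set
\[
u^\theta(x)=G(x)+\int f\,d\pi_{\Pi(x)}+\int\theta g\,d\mu_{\Pi(x)}+\int G\,dJ_{\Pi(x)},\qquad x\in\BR^d.
\]
The function $u=u^1$ is the \emph{probabilistic solution} of \eqref{neu}.
\end{definition}

This $u$ is the function \eqref{rep}. It agrees with the probabilistic solution of \cite{RS}, where the contribution $G(\hat X_t)$ of a jump is written as a sum of two terms. The function $\uu$ of \eqref{up} is $u^\theta$ with $\theta=\rho$ on $\{g>0\}$ and $\theta=1$ elsewhere. The function $\ul$ of \eqref{low} is obtained in the same way with $\{g<0\}$.

By Proposition \ref{dynkin}(i), each $u^\theta$ is finite and $\Gamma$-bounded. Since $u^\theta=u^\theta\circ\Pi+G$, the strong Markov property gives, for $x\in\bar D$ and every stopping time $\tau$,
\begin{align}
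u^\theta(x)=E_x\Big[&e^{-\lambda\tau}u^\theta(\hat X_\tau)+\int_0^\tau e^{-\lambda t}\big(f(X_t)\,dt+(\theta g)(X_t)\,d|K^c|_t\big)\nonumber\\
&+\sum_{0<t<\tau}e^{-\lambda t}G(\hat X_t)\Big].\label{dpp}
\end{align}

\subsection{Viscosity solutions}

For $r>0$, $\varphi\in C^2(\BR^d)$ and a function $w$, put
\begin{align*}
F^r[w,\varphi](x)&=\lambda w(x)-\LL\varphi(x)-f(x)\\
&\quad-\int_{\{|y|<r\}}\big(\varphi(x+y)-\varphi(x)-y\cdot\nabla\varphi(x)\fch_{\{|y|<1\}}\big)\,\nu(dy)\\
&\quad-\int_{\{|y|\ge r\}}\big(w(x+y)-w(x)-y\cdot\nabla\varphi(x)\fch_{\{|y|<1\}}\big)\,\nu(dy).
\end{align*}
The following definition combines the two definitions of \cite{BGJ}, given there for convex domains with $g=0$ and for smooth domains with general $g$.

\begin{definition}
\label{visc}
Let $w$ be locally bounded, with $\int_{\{|y|\ge1\}}|w(x+y)|\,\nu(dy)<\infty$ for $x\in\bar D$. We call $w$ a \emph{subsolution} of \eqref{neu} if it is upper semicontinuous and, whenever $\varphi\in C^2(\BR^d)$ and $x$ is a maximum point of $w-\varphi$ in $B(x,r)$,
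\[
\begin{cases}
F^r[w,\varphi](x)\le0&\mbox{if }x\in D,\\
F^r[w,\varphi](x)\le0\ \mbox{ or }\ -\nabla\varphi(x)\cdot\zeta\le g(x)\mbox{ for some }\zeta\in\NN_x&\mbox{if }x\in\partial D,\\
-\nabla\varphi(x)\cdot\bn(x)\le g(x)&\mbox{if }x\notin\bar D.
\end{cases}
\]
We call $w$ a \emph{supersolution} if $-w$ is a subsolution for the data $(-f,-g)$. A locally bounded function is a \emph{viscosity solution} if its upper and lower semicontinuous envelopes are a subsolution and a supersolution, respectively.
\end{definition}

If $x$ is a maximum point of $w-\varphi$ in $B(x,r)$ and $r'<r$, then $F^r[w,\varphi](x)\le F^{r'}[w,\varphi](x)$. It is therefore enough to test with small $r$.

We shall use two results of \cite{BGJ}, both valid in every convex domain.
\begin{enumerate}
\item[(B1)] Every subsolution satisfies $w\le w\circ\Pi+G$ \cite[Lemmas 2.1 and 2.2]{BGJ}. (The lemmas are stated for bounded $g$, but their proof involves only a neighborhood of the segment from $x$ to $\Pi(x)$.)
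\item[(B2)] Under (A1) and (A2), if $g=0$ and $f$ is bounded and uniformly continuous, then every bounded subsolution lies below every bounded supersolution \cite[Theorem 3.4]{BGJ}.
\end{enumerate}

\begin{proposition}
\label{sol}
\begin{enumerate}[\rm(i)]
\item For every admissible $\theta$, $u^\theta$ is a viscosity solution of \eqref{neu}.
\item The function $u_n$ is a viscosity solution of \eqref{pen}. That is, if $\varphi\in C^2(\BR^d)$ and $x$ is a maximum point of $u_n-\varphi$ in $B(x,r)$, then
\begin{equation}
\label{vpen}
F^r[u_n,\varphi](x)+n\delta(x)\big(-\nabla\varphi(x)\cdot\bn(x)-g(x)\big)\le0,
\end{equation}
and the reverse inequality holds at minimum points. The second term is $0$ for $x\in\bar D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Changing the signs of $f$ and $g$ changes the sign of $u^\theta$. It is thus enough to show that the upper semicontinuous envelope $w$ of $u^\theta$ is a subsolution.

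For $s>0$ the map $y\mapsto\Pi(y)+s(y-\Pi(y))$ is a homeomorphism of $\BR^d\setminus\bar D$ which leaves $u^\theta-G$ invariant. Hence it leaves $w-G$ invariant. Consequently, at $x\notin\bar D$ the function $w$ has derivative $-g(x)$ in the direction $\bn(x)$. This gives the exterior inequality.

Let $x\in\bar D$, and let $w\le\varphi$ in $B(x,r)$ with equality at $x$. Suppose that $F^r[w,\varphi](x)>0$ and, if $x\in\partial D$, that $-\nabla\varphi(x)\cdot\zeta>g(x)$ for all $\zeta\in\NN_x$. Take $\chi\in C_c^\infty(B(x,r))$ with $0\le\chi\le1$ and $\chi=1$ near $x$, and set
\[
\psi(y)=\chi(y)\varphi(y)+(1-\chi(y))w(y)+\eps\frac{|y-x|^2}{1+|y-x|^2}.
\]
For small $\eps>0$ we have $(\lambda-L)\psi(x)>f(x)$. The function $\psi$ is upper semicontinuous and $\Gamma$-bounded, so by Fatou's lemma $L\psi$ is upper semicontinuous near $x$. Using also the compactness of $\Xi$, we find $c>0$ and an open ball $B$ centered at $x$ such that $\psi$ is $C^2$ near $\bar B$ and
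\begin{gather*}
(\lambda-L)\psi-f\ge\lambda c\ \mbox{ on }\bar B,\qquad\psi-u^\theta\ge c\ \mbox{ outside }B,\\
-\nabla\psi(y)\cdot\zeta\ge g(y)\quad\mbox{for }y\in\bar B,\ z\in\bar B\cap\partial D,\ \zeta\in\NN_z.
\end{gather*}
By \eqref{split}, the last property gives $-\nabla\psi\cdot\xi\ge\theta g$ on $\bar B\cap\partial D$. Since $\Pi(B)\subset B$, integrating it along normal segments gives $\psi-\psi\circ\Pi\ge G$ on $B$.

Choose $x_k\to x$ with $u^\theta(x_k)\to w(x)$. Replacing $x_k$ by $\Pi(x_k)$ we may assume that $x_k\in\bar D\cap B$. Start $X$ at $x_k$ and let $\tau=\inf\{t:\hat X_t\notin B\}$. For $t<\tau$ both $\hat X_t$ and $X_t$ are in $B$. On $\{\tau<\infty\}$ we have $\hat X_\tau\notin B$, because $\hat X_t\to X_\tau$ as $t\downarrow\tau$ and $|\hat X_\tau-x|\ge|X_\tau-x|$. Subtracting \eqref{dpp} from formula \eqref{dyn} for $\psi$ we get
\[
\psi(x_k)-u^\theta(x_k)\ge E_{x_k}\Big[ce^{-\lambda\tau}+\lambda c\int_0^\tau e^{-\lambda t}\,dt\Big]=c.
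\]
The left-hand side tends to $0$, a contradiction.

(ii) Let $\tau$ be the exit time of $X^{x,n}$ from a ball centered at $x$. Then \eqref{dyn} and \eqref{dpp} hold for $X^{x,n}$ and $u_n$, by the same proofs, with $L^n,h_n$ in place of $L,f$ and without the reflection terms. Suppose that \eqref{vpen} fails. For $\psi$ built as above from $\varphi$ and $w=u_n$ we have $(\lambda-L^n)\psi(x)>h_n(x)$, and the same subtraction gives $0=\psi(x)-u_n(x)\ge c$. Minimum points are treated by changing signs.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $D$ be a bounded convex domain and assume {\rm(A1)--(A4)}.
\begin{enumerate}[\rm(i)]
\item The functions $\ul\le u\le\uu$ are viscosity solutions of \eqref{neu}. Moreover, $\uu$ is the greatest subsolution and $\ul$ is the least supersolution.
\item If $x_n\to x$ in $\BR^d$, then
\[
\ul(x)\le\liminf_{n\to\infty}u_n(x_n)\le\limsup_{n\to\infty}u_n(x_n)\le\uu(x).
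\]
\item Problem \eqref{neu} has exactly one viscosity solution if and only if
\begin{equation}
\tag{E}\label{E}
\mu_x\big(\{z\in\partial D:g(z)\ne0,\ \rho(z)>1\}\big)=0\quad\mbox{for every }x\in\bar D.
\end{equation}
In that case every subsolution lies below every supersolution, $u$ is continuous, and $u_n\to u$ uniformly on compact subsets of $\BR^d$.
\end{enumerate}
\end{theorem}
\begin{proof}
By symmetry it suffices to prove the upper bounds in (i) and (ii). In Steps 1--3, $w$ is an arbitrary subsolution.

\emph{Step 1. Barriers.} Fix $\varphi\in\mathcal B$. By compactness of $\Xi$, $-\nabla\varphi\cdot\bn\ge g$ on $\{0<\delta\le\eps\}$ for all small $\eps>0$. Integrating along normal segments we get
\[
0\le\varphi-\varphi\circ\Pi-G\le C_\varphi\delta\quad\mbox{on }\{\delta\le\eps\},
\]
with $C_\varphi$ independent of $\eps$. Let $\beta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
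\[
\Phi=\varphi\circ\Pi+G+\beta(\delta/\eps)(\varphi-\varphi\circ\Pi-G).
\]
Then $\Phi$ is continuous and $\Gamma$-bounded, $\Phi=\varphi$ on $\{\delta\le\eps/2\}$, and
\begin{equation}
\label{glue}
0\le\Phi-\Phi\circ\Pi-G\le C_\varphi\delta\,\fch_{\{\delta\le\eps\}}\quad\mbox{on }\BR^d.
\end{equation}
The function $h=f+L\Phi-\lambda\Phi$ is continuous on $\bar D$.

\emph{Step 2. Reduction to $g=0$.} The function $v=(w-\Phi)\circ\Pi$ is bounded and upper semicontinuous. By (B1) and \eqref{glue}, $w-\Phi\le v$, with equality on $\bar D$. We claim that $v$ is a subsolution for the data $(h\circ\Pi,0)$.

The exterior inequality holds because $v$ is constant along normal rays. Let $x\in\bar D$ be a maximum point of $v-\psi$ in $B(x,r)$, where $\psi\in C^2(\BR^d)$ and $r<\eps/2$. Then $x$ is also a maximum point of $w-(\varphi+\psi)$ in $B(x,r)$, and there are two possibilities. If $-\nabla(\varphi+\psi)(x)\cdot\zeta\le g(x)$ for some $\zeta\in\NN_x$, then $-\nabla\psi(x)\cdot\zeta<0$, since $\varphi\in\mathcal B$. Otherwise $F^r[w,\varphi+\psi](x)\le0$. Let $F_h^r$ denote $F^r$ with $h$ in place of $f$. By linearity and the inequality $w-\Phi\le v$,
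\[
F^r_h[v,\psi](x)\le F^r_h[w-\Phi,\psi](x)=F^r[w,\varphi+\psi](x)\le0.
\]
This proves the claim.

The probabilistic solution for the data $(h\circ\Pi,0)$ is the bounded function $x\mapsto\int h\,d\pi_{\Pi(x)}$. By Proposition \ref{sol}, its lower semicontinuous envelope is a supersolution. Therefore (B2) gives
\begin{equation}
\label{cmp}
w(x)\le\Phi(x)+\int h\,d\pi_x,\qquad x\in\bar D.
\end{equation}

\emph{Step 3. Optimization.} Fix $x\in\bar D$. By \eqref{cmp}, formula \eqref{bar} for $\Phi$, and \eqref{glue},
\[
w(x)\le\int f\,d\pi_x+\int(-\nabla\varphi\cdot\xi)\,d\mu_x+\int G\,dJ_x+C_\varphi\int_{\{\delta\le\eps\}}\delta\,dJ_x.
\]
By Proposition \ref{dynkin}(i), the last term tends to $0$ as $\eps\downarrow0$. Taking then the infimum over $\varphi\in\mathcal B$ and using Theorem \ref{dual}, we obtain $w(x)\le\uu(x)$. By (B1), $w\le\uu$ on all of $\BR^d$.

By Proposition \ref{sol}, this applies to the upper semicontinuous envelope of $\uu$. Hence $\uu$ is upper semicontinuous and is itself a subsolution. This proves (i).

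\emph{Step 4. Penalization.} We use the half-relaxed limits of Barles and Perthame \cite{BP}, as is done in \cite{BGJ}. Put
\[
w(x)=\sup\Big\{\limsup_{n\to\infty}u_n(x_n):x_n\to x\Big\}.
\]
This function is upper semicontinuous, and it is $\Gamma$-bounded by Proposition \ref{un}. By (i), it is enough to show that $w$ is a subsolution.

Let $x$ be a maximum point of $w-\varphi$ in $B(x,r)$. Adding $\eps|\cdot-x|^4$ to $\varphi$ and letting $\eps\downarrow0$ at the end, we may assume that the maximum is strict. Then, along a subsequence, there are $x_n\to x$ such that $u_n(x_n)\to w(x)$ and $x_n$ is a maximum point of $u_n-\varphi$ in $B(x_n,r/2)$. By Proposition \ref{un} and Fatou's lemma,
\[
\liminf_{n\to\infty}F^{r/2}[u_n,\varphi](x_n)\ge F^{r/2}[w,\varphi](x)\ge F^r[w,\varphi](x)>-\infty.
\]
If $x\notin\bar D$, we divide \eqref{vpen} at $x_n$ by $n$ and obtain the exterior inequality in the limit. Suppose that $x\in D$, or that $x\in\partial D$ and $-\nabla\varphi(x)\cdot\zeta>g(x)$ for all $\zeta\in\NN_x$. By compactness of $\Xi$, the second term of \eqref{vpen} at $x_n$ is then nonnegative for large $n$. Hence $F^r[w,\varphi](x)\le0$. This proves (ii).

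\emph{Step 5. Uniqueness.} We have
\[
\uu(x)-\ul(x)=\int|g|(\rho-1)\,d\mu_{\Pi(x)}.
\]
If \eqref{E} fails, then $\uu$ and $\ul$ are different viscosity solutions. If it holds, then $\ul=u=\uu$. Comparison and uniqueness then follow from (i), and $u$ is both upper and lower semicontinuous. By (ii), $u_n(x_n)\to u(x)$ whenever $x_n\to x$, which gives the locally uniform convergence.
\end{proof}

\begin{corollary}
\label{C1}
For a bounded convex domain $D$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $D$ is of class $C^1$.
\item For all $L,f,g$ satisfying {\rm(A1)--(A4)}, problem \eqref{neu} has a unique viscosity solution.
\end{enumerate}
If they hold, then the solution is $u$, it is continuous, and $u_n\to u$ locally uniformly.
\end{corollary}
\begin{proof}
In a $C^1$-domain $\rho\equiv1$, so \eqref{E} holds. Conversely, let $z$ be singular and let $\zeta$ be the normalized sum of two distinct elements of $\NN_z$, so that $\rho(z,\zeta)>1$. Take $L=-\zeta\cdot\nabla$, $f=0$ and $g=1$. The solution of \eqref{sde} started at $z$ is $X_t=z$, $K_t=t\zeta$. Hence $u(z)=1/\lambda<\rho(z,\zeta)/\lambda=\uu(z)$.
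\end{proof}

The next result shows that (A3) cannot be weakened, in any domain and for any $\sigma,b$.

\begin{proposition}
\label{sharp}
Assume {\rm(A1)} and {\rm(A2)}, and let $\gamma$ be a weight for which {\rm(A3)} fails. If $f=0$ and $g(x)=\gamma(|x|)$, then $u\equiv+\infty$, $u_n(x)\to+\infty$ for every $x$, and \eqref{neu} has no viscosity solution.
\end{proposition}
\begin{proof}
Integrating along normal segments gives $G(x)\ge\Gamma(|x|)-\Gamma(R_0)$. By \eqref{Gam}, $\Gamma(|y|)\le\Gamma(R_0)+C\Gamma(|z+y|)$ for $z\in\bar D$. Hence
\[
\int_{\{|y|\ge1\}}G(z+y)\,\nu(dy)=\infty,\qquad z\in\bar D,
\]
and $u\equiv\infty$ by \eqref{comp}. By (B1), a supersolution would satisfy $w\ge w\circ\Pi+G$, which contradicts the integrability required in Definition \ref{visc}.

Finally, let $0\le g_k\uparrow g$ be continuous with compact supports, and let $u^{(k)}$ be the probabilistic solution for the data $(0,g_k)$. Theorem \ref{main}(ii) applies to these data with the weight $(1+r)^{-2}$. Since $g_k^-=0$, it gives $\liminf_nu_n(x)\ge u^{(k)}(x)$, and $u^{(k)}(x)\uparrow\infty$.
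\end{proof}

\subsection{Singular boundary points}

Condition \eqref{E} holds if the measures $\mu_x$ do not charge the singular points. For reflecting Brownian motions such a property is known in the orthant \cite{RW} and, in the symmetric case, in Lipschitz domains \cite{BH}. We need it in general convex domains and in the presence of jumps.

We say that $\nu$ is \emph{balanced} if for some $c>0$
\begin{equation}
\label{bal}
\int_{\{|y|<s\}}(v\cdot y)^2\,\nu(dy)\ge c|v|^2\int_{\{|y|<s\}}|y|^2\,\nu(dy),\qquad v\in\BR^d,\ 0<s\le1.
\end{equation}
Rotation invariant L\'evy measures are balanced. So are the L\'evy measures of all stable processes whose jumps span $\BR^d$.

\begin{theorem}
\label{sing}
Assume {\rm(A1)} and {\rm(A2)}. For every $x\in\bar D$, the measure $\mu_x$ does not charge the set of singular points $z$ satisfying one of the following conditions:
\begin{enumerate}[\rm(a)]
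\item the vectors $\sigma(z)^T\zeta$, $\zeta\in\NN_z$, span a space of dimension at least $2$;
\item $\sigma(z)=0$, $\nu$ is balanced and $\int_{\{|y|<1\}}|y|\,\nu(dy)=\infty$;
\item $\sigma(z)=0$, $\int_{\{|y|<1\}}|y|\,\nu(dy)<\infty$ and $b(z)=\int_{\{|y|<1\}}y\,\nu(dy)$.
\end{enumerate}
In particular, \eqref{E} holds if every singular point with $g(z)\ne0$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}.
\end{theorem}
\begin{proof}
For a closed ball $U\subset\BR^d$ let $\partial_UD=\{z\in\partial D:\NN_z\cap U\ne\emptyset\}$. This set is compact. If it is nonempty, put
\[
q_U(y)=\min\{\zeta\cdot(y-z):(z,\zeta)\in\Xi,\ \zeta\in U\}.
\]
The function $q_U$ is concave and $1$-Lipschitz, it vanishes on $\partial_UD$, and $\nabla q_U\in U$ a.e. Let $q^\eps_U$ be its convolution with a standard mollifier supported in $B(0,\eps)$, $\eps\le1$. Then $q_U^\eps$ is concave and
\[
|q_U^\eps-q_U|\le\eps,\qquad\nabla q_U^\eps\in U,\qquad|\nabla q_U^\eps|\le1,\qquad|\nabla^2q_U^\eps|\le C/\eps.
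\]

By \eqref{cone}, two distinct elements of $\NN_z$ are linearly independent. We cover the set in question by countably many Borel sets defined by balls with rational centers and radii, and use the inner regularity of $\mu_x$. It is then enough to prove that $\mu_x(A)=0$ for every nonempty compact $A\subset\partial D$ such that $\xi(A)$ lies in a closed ball $U_0$ of diameter $1/2$ and one of the following holds:
\begin{enumerate}
\item[(a$'$)] $A\subset\partial_{U_1}D\cap\partial_{U_2}D$, and $|\sigma(z)^T(e_1v_1+e_2v_2)|\ge c$ for all $z$ in a neighborhood of $A$, all $v_i\in U_i$ and all unit vectors $e\in\BR^2$;
\item[(b$'$)] $A\subset\partial_{U_1}D\cap\partial_{U_2}D$, $|e_1v_1+e_2v_2|\ge c$ for all such $v_i$ and $e$, and (b) holds on $A$;
\item[(c$'$)] (c) holds on $A$.
\end{enumerate}
Here $U_1,U_2$ are closed balls. Write $r(z)=\mbox{dist}(z,A)$ and
\[
\kappa(s)=\int_{\{|y|<1\}}\frac{|y|^2}{s+|y|}\,\nu(dy).
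\]
Note that $\kappa(s)\le C/s$. Put $k(s)=1/s$ in case (a$'$) and $k=\kappa$ in case (b$'$). In both cases $k$ is decreasing and $k(0)=\infty$.

\emph{Step 1.} We show that in cases (a$'$) and (b$'$)
\begin{equation}
\label{occ}
\int k(r(z))\,\pi_x(dz)<\infty.
\end{equation}
Let
\[
q=(q^\eps_{U_1},q^\eps_{U_2}),\qquad H(p)=(\eps^2+|p|^2)^{1/2}-p_1-p_2,\qquad h=H\circ q.
\]
Fix $z\in\bar D$. Let $p=q(z)$, let $Q$ be the Jacobian matrix of $q$ at $z$, let $e\in\BR^2$ be a unit vector orthogonal to $p$, and put $v=Q^Te$. Thus $v=e_1v_1+e_2v_2$ with $v_i\in U_i$. By concavity, $q(z+y)\le p+Qy$ coordinatewise, and $H$ is nonincreasing in each variable. Hence, with $V_0=(\eps,p)$ and $V=(\eps,p+Qy)$ in $\BR^3$,
\[
h(z+y)-h(z)-\nabla h(z)\cdot y\ge|V|-\frac{V_0\cdot V}{|V_0|}\ge\frac{(v\cdot y)^2}{2|V|}\ge\frac{(v\cdot y)^2}{6(r(z)+\eps+|y|)}.
\]
The second inequality holds because $(0,e)$ is orthogonal to $V_0$ and $(0,e)\cdot V=v\cdot y$. The third holds because $|p_i|\le r(z)+\eps$. Letting $y\to0$ we also get $\nabla^2h(z)\ge vv^T/(3(r(z)+\eps))$.

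Let $\varphi$ be the product of $h$ and a fixed function from $C_c^\infty(\BR^d)$ equal to $1$ on $B(0,R_0+1)$. Then $\varphi$ and $\nabla\varphi$ are bounded uniformly in $\eps$, and for $z\in\bar D$
\[
L\varphi(z)\ge\frac{|\sigma(z)^Tv|^2}{6(r(z)+\eps)}+\int_{\{|y|<1\}}\frac{(v\cdot y)^2}{6(r(z)+\eps+|y|)}\,\nu(dy)-C\ge c\,k(r(z)+\eps)-C.
\]
In case (a$'$) the last inequality comes from the first term. In case (b$'$) it comes from the second term and \eqref{bal}, since $\fch_{\{|y|<1\}}/(r(z)+\eps+|y|)$ is a mixture of the functions $\fch_{\{|y|<s\}}$, $s\le1$.

On the other hand, \eqref{bar} and Proposition \ref{dynkin}(i) show that $\int L\varphi\,d\pi_x\le C$ uniformly in $\eps$. Letting $\eps\downarrow0$ we obtain \eqref{occ}. In particular, $\pi_x(A)=0$.

\emph{Step 2.} Let $\chi_\eps$ be the mollification at scale $\eps$ of the indicator of $\{r<2\eps\}$, and put $\varphi_\eps=\chi_\eps q^\eps_{U_0}$. Since $A\subset\partial_{U_0}D$,
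\[
\varphi_\eps=0\mbox{ on }\{r\ge3\eps\},\qquad|\varphi_\eps|\le4\eps,\qquad|\nabla\varphi_\eps|\le C,\qquad|\nabla^2\varphi_\eps|\le C/\eps.
\]
We claim that $\int|L\varphi_\eps|\,d\pi_x\to0$ as $\eps\downarrow0$.

Consider first cases (a$'$) and (b$'$), and let $z\in\bar D$. If $r(z)\le6\eps$, then
\[
|L\varphi_\eps(z)|\le C\big(1+|\sigma(z)|^2/\eps+\kappa(\eps)\big)\le C\big(1+k(r(z))\big).
\]
Here we used that $\kappa(\eps)\le6\kappa(6\eps)$ and that, in case (b$'$), $|\sigma(z)|\le Cr(z)$. If $r(z)>6\eps$, then
\[
|L\varphi_\eps(z)|\le4\eps\,\nu(|y|\ge r(z)/2)\le r(z)\,\nu(|y|\ge r(z)/2)\le C+6\kappa(r(z)).
\]
Thus $L\varphi_\eps\to0$ on $\bar D\setminus A$, and the claim follows from \eqref{occ} by dominated convergence.

In case (c$'$), both $\sigma$ and $b-\int_{\{|y|<1\}}y\,\nu(dy)$ are $O(\eps)$ on the support of $\varphi_\eps$. Hence
\[
|L\varphi_\eps|\le C\eps+C\int(|y|\wedge\eps)\,\nu(dy)\to0
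\]
uniformly, and the claim holds in this case too.

Since $|\varphi_\eps-\varphi_\eps\circ\Pi|\le C(\delta\wedge\eps)$, formula \eqref{bar} now shows that $\int\nabla\varphi_\eps\cdot\xi\,d\mu_x\to0$. On $A$, both $\nabla\varphi_\eps$ and the unit vector $\xi$ belong to $U_0$, so $\nabla\varphi_\eps\cdot\xi\ge1/2$ there. Therefore
\[
\int\nabla\varphi_\eps\cdot\xi\,d\mu_x\ge\tfrac12\mu_x(A)-C\mu_x(0<r<3\eps),
\]
and letting $\eps\downarrow0$ gives $\mu_x(A)=0$.
\end{proof}

\begin{corollary}
\label{frac}
Let $D$ be any bounded convex domain and assume {\rm(A1)--(A4)}. In each of the following cases $u$ is continuous, it is the unique viscosity solution of \eqref{neu}, and $u_n\to u$ locally uniformly:
\begin{enumerate}[\rm(i)]
\item $\sigma\sigma^T$ is positive definite on $\partial D$;
\item $L=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2)$;
\item $L=-(-\Delta)^{\alpha/2}+b\cdot\nabla$ with $\alpha\in[1,2)$.
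\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, condition {\rm(A3)} reads $\int_1^\infty\gamma(r)r^{-\alpha}\,dr<\infty$.
\end{corollary}
\begin{proof}
Every singular point satisfies (a) in case (i). In the remaining cases it satisfies (b) if $\alpha\ge1$ and (c) if $\alpha<1$. It remains to apply Theorems \ref{sing} and \ref{main}.
\end{proof}

\subsection{Counterexamples}

In this subsection $f=0$, $g=1$ and $\gamma=1$, so the position of the origin plays no role. Since $G=\delta$, we have $u(x)=E_x\int_0^\infty e^{-\lambda t}\,d|K|_t$ on $\bar D$. In a product of intervals, both the reflection and the penalization act coordinatewise.

\begin{example}
Let $D=(0,1)^2$.

(a) Let $L=-\partial_1-\partial_2$. The reflection has speed $1$ between the times $x_1\wedge x_2$ and $x_1\vee x_2$. Afterwards the process stays at the corner, where the speed is $\sqrt2$ and $\rho=\sqrt2$. Hence, on $\bar D$,
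\[
\uu(x)=\frac{e^{-\lambda x_1}+e^{-\lambda x_2}}{\lambda},\qquad u(x)=\uu(x)-\frac{2-\sqrt2}{\lambda}\,e^{-\lambda(x_1\vee x_2)}.
\]
Thus uniqueness can fail even among continuous solutions.

(b) Let $L=\frac12(\partial_1+\partial_2)^2$. The process started at $0$ stays on the diagonal and is pushed along the diagonal at two corners. So \eqref{E} fails, and the number $2$ in Theorem \ref{sing}(a) cannot be replaced by $1$.
\end{example}

The last example satisfies all the assumptions of \cite{RS} except the smoothness of the domain. Its conclusions do not involve the notion of viscosity solution.

\begin{example}
\label{box}
Let $D=(0,1)^2\times(-1,1)$ and $s(t)=(-1)\vee(t\wedge1)$. Put
\[
\sigma(x)=\mbox{diag}\big(0,s(x_3),s(x_1^-)\big),\qquad b=(-1,-1,0),
\]
and let $\nu$ be the unit mass at $(-1,0,0)$. Then $-N^1$ is a Poisson process, whose jump times we denote by $T_1<T_2<\cdots$. We shall show that
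\begin{equation}
\label{fail}
u\mbox{ is discontinuous at }0\qquad\mbox{and}\qquad\liminf_{n\to\infty}u_n(0)>u(0).
\end{equation}

\emph{Discontinuity.} Start $X$ at $(0,0,z)$ with $|z|<1$. Then $X^1\equiv0$, $K^1_t=t-N^1_t$ and $X^3\equiv z$, while $X^2$ is the process $-t+zW^2_t$ reflected in $[0,1]$. If $z=0$, then $K^2_t=t$, and so
\[
u(0)=(1+\sqrt2)/\lambda.
\]
If $z\ne0$, then $X^2$ spends zero time in $\{0,1\}$, so $dK^2$ is singular with respect to $dt$. Hence $|K|_t=t-N^1_t+|K^2|_t$. Since $E|K^2|_t\ge EK^2_t\ge t$, we get $u(0,0,z)\ge3/\lambda$.

\emph{Failure of convergence.} Write $Y,Z$ for the second and third coordinates of $X^{0,n}$, and $\vartheta,\eta$ for the first two coordinates of $n(\Pi(X^{0,n})-X^{0,n})$. Let $\langle\cdot\rangle$ denote integration with respect to $m=e^{-\lambda t}dt\otimes P$. Then $u_n(0)\ge\langle(\vartheta^2+\eta^2)^{1/2}\rangle$, and
\[
\vartheta_t=1-e^{-nt}+\sum_{T_i\le t}ne^{-n(t-T_i)},\qquad dY_t=(\eta_t-1)\,dt+s(Z_t)\,dW^2_t.
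\]
The martingale part of $Z$ is $M_t=\int_0^ts(\vartheta_r/n)\,dW^3_r$, and the drift of $Z$ points towards $0$. Since $E\vartheta_t\le2$, we have $EZ_t^2\le EM_t^2\le2t/n$. It\^o's formula for $\mbox{dist}^2(Y,[0,1])=\eta^2/n^2$ gives $2\langle\eta^2-\eta\rangle\le n\langle Z^2\rangle$. Therefore
\begin{equation}
\label{eta}
\langle\eta^2\rangle\le C,\qquad\langle\eta-1\rangle=\lambda\langle Y\rangle\ge-\lambda\langle|\eta|\rangle/n\ge-C/n.
\end{equation}
Let $A_n=\bigcup_{i\ge0}[T_i,T_i+n^{-1/2}]$, where $T_0=0$. Then $m(A_n)\to0$, $\liminf_n\langle\vartheta\fch_{A_n}\rangle\ge1/\lambda$, and $\vartheta\ge1-e^{-\sqrt n}$ outside $A_n$. Together with \eqref{eta} this yields
\[
u_n(0)\ge\frac1\lambda+\langle(1+\eta^2)^{1/2}\rangle-o(1)\ge u(0)+\langle\Lambda(\eta)\rangle-o(1),
\]
where $\Lambda(t)=(1+t^2)^{1/2}-\sqrt2-(t-1)/\sqrt2$ is convex, nonnegative and vanishes only at $t=1$.

Suppose that $\liminf_nu_n(0)\le u(0)$. Then along a subsequence $\eta\to1$ in $m$-measure, and by \eqref{eta} also in $L^1(m)$. Since $nY=-\eta$ when $\eta>0$, we have $nY\to-1$ in $m$-measure. Take a convex $\psi\in C^2(\BR)$ with bounded first and second derivatives such that $\psi=0$ on $[0,\infty)$ and $\psi''(-1)>0$. By It\^o's formula,
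\[
\frac\lambda n\langle\psi(nY)\rangle=\langle\psi'(nY)(\eta-1)\rangle+\frac12\langle n\,s(Z)^2\psi''(nY)\rangle.
\]
The left-hand side is $O(1/n)$, because $\psi(nY)\le C|\eta|$. The first term on the right tends to $0$. As $\psi''\ge0$, it follows that $\sqrt nZ\to0$ in $m$-measure.

However, $Z=M$ until $|M|$ reaches $1$, and by Doob's inequality this happens before time $t$ with probability at most $2t/n$. Given $N$, the variable $\sqrt nM_t$ is centered Gaussian, and on $\{T_1<t\}$ its variance is at least $\frac12(1-e^{-2n(t-T_1)})$. Hence $\sqrt nZ$ does not tend to $0$ in $m$-measure along any subsequence. This contradiction proves \eqref{fail}.
\end{example}

\end{document}
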